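\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\loss}{\operatorname{loss}}

\title{A Short Proof of Robust Factorization for Tensor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be obtained from a tensor product $K_3\times G$ by deleting at most an
$\eps$ fraction of the edges at each vertex. Brakensiek and Davies showed that,
when $\eps=\Omega(|V(H)|/|E(H)|)$, a product $K_3\times\widetilde G$ differing
from $H$ in $O(\eps|E(H)|)$ edges can be found in time $O(n^6)$. Their proof
rests on a structure theory for the triangles of an auxiliary graph.

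We give a short proof that replaces this theory with three counting arguments.
It also yields slightly more: the lower bound on $\eps$ is unnecessary, the
algorithm does not need to know $\eps$, and the product it finds is a subgraph
of $H$.
\end{abstract}

\section{Introduction}

The \emph{tensor product} $F\times G$ of two graphs\footnote{Graphs are finite
and undirected, without loops or parallel edges.} has vertex set
$V(F)\times V(G)$, with $(f,g)$ adjacent to $(f',g')$ whenever $ff'\in E(F)$
and $gg'\in E(G)$. Imrich~\cite{Imrich} showed how to factor a connected
nonbipartite graph with respect to this product in polynomial time. His
algorithm relies on exact relations between neighborhoods, which a few missing
edges can destroy. Looking for new tractable instances of 3-coloring,
Brakensiek and Davies~\cite{BD} gave an algorithm that tolerates adversarial
deletions when one factor is $K_3$.

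The main obstacle is that a triple $K_3\times\{g\}$ cannot be recognized from
its neighborhoods. Vertices of $G$ may be nearly twins, and parts of $G$ may
themselves resemble products with $K_3$. Much of the proof in~\cite{BD} is
devoted to classifying the triples that imitate the true ones. This suggests a
question.

\begin{center}
\emph{Can a near-tensor be factored without understanding the false triples?}
\end{center}

We show that it can, and that the proof then becomes short.

\subsection{Problem and theorem statements}

Let $G$ have $n$ vertices. Following~\cite{BD}, a graph $H$ is
\emph{$\eps$-near} $K_3\times G$ if it results from deleting edges of
$K_3\times G$ so that every vertex loses at most an $\eps$ fraction of its
edges. An algorithm receives $H$ alone, without $G$ or the coordinates of the
vertices.

\begin{theorem}\label{thm:main}
There is a deterministic $O(n^6)$-time algorithm with the following guarantee
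for every $\eps\ge0$. Given a graph $H$ that is $\eps$-near $K_3\times G$, it
outputs a spanning subgraph $\widetilde H$ of $H$ and a factorization
$\widetilde H\cong K_3\times\widetilde G$ such that
\[
  |E(H)\,\Delta\,E(\widetilde H)|\le 40\eps\,|E(H)|.
\]
\end{theorem}

This contains the main theorem of Brakensiek and Davies
\cite[Theorem~1.1]{BD}, which gives error $O(\eps|E(H)|)$ in the same running
time under the assumption $\eps=\Omega(|V(H)|/|E(H)|)$. The only outside result
we use is that a maximum-weight perfect matching in a weighted complete
bipartite graph with $k$ vertices on each side can be found in time
$O(k^3)$~\cite{Kuhn,EK}.

\subsection{Related work}

\paragraph{Exact factorization}
The use of common neighborhoods to expose a product structure goes back to
Feigenbaum and Sch\"affer~\cite{FS} for the strong product and to
Imrich~\cite{Imrich} for the tensor product. Calderoni, Margara, and
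Marzolla~\cite{CMM} give a heuristic for directed graphs.

\paragraph{Robust factorization}
The only earlier proof we know is that of~\cite{BD}, and we keep several of its
ideas. These are to guess a triple and propagate its colors, to join vertices
with many common neighbors in an auxiliary graph $C$, to assemble triples by
two bipartite matchings, and to remove unions of components of $C$ one at a
time. None of its lemmas is assumed. That paper also shows that finding a
tensor \emph{supergraph} $K_3\times\widetilde G$ of $H$ on the same vertices is
\textsf{NP}-hard, in contrast with the subgraph found here.

\paragraph{Standard tools}
Pairing vertices by their numbers of common neighbors is familiar from seeded
graph matching (see, e.g.,~\cite{FN}). Choosing at each step the piece with the
least cost per unit covered is the greedy rule for weighted set
cover~\cite{Chvatal}.

\subsection{Technical overview}

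The proof in~\cite{BD} builds a second graph whose vertices are the triangles
of $C$. It classifies these triangles as quasi-core or monochrome, analyzes the
components of the second graph, and then bounds the degrees and neighborhoods
within every triple produced by a bottleneck matching. Altogether it uses
fifteen lemmas and propositions. The following changes make these steps
unnecessary.

\paragraph{Coloring single vertices}
We propagate colors by the elementary rule that a vertex seeing two colors gets
the third, and then keep the components of $C$ that are completely colored. A
wrong initial guess cannot split a true triple, because no component of $C$
does. A right guess gives a correctly colored set with a small boundary. The
triangles of $C$ play no role.

\paragraph{Matching by total weight}
We match the color classes so as to maximize the \emph{total} number of common
neighbors. One comparison with the true matching then bounds the error by a
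constant times the number of deleted edges. Individual triples may be
arbitrarily bad, and we prove nothing about them.

\paragraph{Keeping a subgraph}
We join two triples only if all six required edges are present. The error is
then just the number of discarded edges. The algorithm computes this number for
each guess and takes the best ratio to volume, so it does not matter whether
the chosen guess was right.

\subsection{Paper outline}

Section~\ref{sec:prelim} sets up notation. Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:blocks}--\ref{sec:main}. Section~\ref{sec:ext} gives two
extensions that the proof does not use, and Section~\ref{sec:conclusion} states
an open question.

\section{Algorithm Preliminaries}\label{sec:prelim}

\subsection{Definitions}

For a vertex $v$ of $H$, write $\Gamma(v)$ for its neighborhood and $d(v)$ for
its degree, and let $\vol(U)=\sum_{v\in U}d(v)$. These always refer to the
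whole graph $H$. Degrees in $G$ are written $d_G(g)$.

In the analysis we identify $V(H)$ with $\{1,2,3\}\times V(G)$. The
\emph{hidden color} of $(i,g)$ is $i$, and the \emph{fiber} over $g$ is
$\{1,2,3\}\times\{g\}$. Each edge $gh$ of $G$ has six \emph{lifts}, namely the
edges $(i,g)(j,h)$ with $i\ne j$. Every vertex of the two fibers meets two of
them. We call $gh$ \emph{damaged} if at least one of its lifts was deleted.

The substantial case of Theorem~\ref{thm:main} is $\eps\le1/40$, and there we
put $\delta=\eps/(1-\eps)\le1/39$. A vertex $v=(i,g)$ has degree $2d_G(g)$ in
the product, so $2(1-\eps)d_G(g)\le d(v)\le 2d_G(g)$ and
\begin{equation}\label{eq:deleted}
  \#\{\text{deleted edges at }v\}\;\le\;2\eps\,d_G(g)\;\le\;\delta\,d(v).
\end{equation}
In particular, the set $V^+$ of non-isolated vertices of $H$ is then a union of
fibers.

\subsection{The graph \texorpdfstring{$C$}{C} and forced colorings}

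\paragraph{Blocks}
Let $C$ be the graph on $V^+$ in which distinct vertices $u,v$ are adjacent
when
\[
  |\Gamma(u)\cap\Gamma(v)|>\frac{d(u)+d(v)}5 .
\]
We call the vertex sets of its components \emph{blocks}. They can be computed
in time $O(n^3)$.

\paragraph{Forcing}
Given distinct $x,y,z\in V^+$, the procedure $\textsc{Force}(x,y,z)$ first
colors them $1,2,3$, respectively. While some uncolored vertex has two
neighbors in $H$ with different colors, it picks such a vertex and two such
neighbors, and gives the vertex the third color. It returns the resulting
partial coloring, together with the union $W$ of all completely colored blocks.
This takes time $O(n^2)$, since each vertex announces its color to its
neighbors at most once. For a wrong guess the coloring may be improper, which
does no harm.

\section{Algorithmic Results}\label{sec:results}

\subsection{Properties of blocks}\label{sec:blocks}

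\begin{lemma}\label{lem:blocks}
If $\eps\le1/40$, then every block is a union of fibers.
\end{lemma}

\begin{proof}
Two vertices $u,v\in V^+$ in the fiber over $g$ have $d_G(g)>0$ common
neighbors in the product. By~\eqref{eq:deleted}, the number that remain in $H$
is at least
\[
  (1-4\eps)d_G(g)>\tfrac45d_G(g)\ge\tfrac15\bigl(d(u)+d(v)\bigr).
\]
Hence $uv$ is an edge of $C$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $\eps\le1/40$, and let $\{x,y,z\}\subseteq V^+$ be a fiber, listed so that
the hidden colors are $1,2,3$. Then $\textsc{Force}(x,y,z)$ gives each vertex
that it colors its hidden color. Moreover, $x\in W$, and every $v\in W$ has at
most $6\delta\,d(v)$ neighbors outside $W$.
\end{lemma}

\begin{proof}
The hidden coloring is proper, so the first claim follows by induction.

Let $X$ be the union of the completely colored \emph{fibers}, so that $x\in X$.
Call an edge of $H$ \emph{crossing} if it has exactly one end in $X$. Suppose
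that the fiber over $g$ lies in $X$ and that $gh$ is undamaged. Then every
vertex over $h$ sees two colors, so the fiber over $h$ lies in $X$ too. Thus
every crossing edge is a lift of a damaged edge.

Consider any vertex $v=(i,g)$, inside or outside $X$. The three vertices over
$g$ lose at most $6\eps\,d_G(g)$ edges in total, so at most that many edges at
$g$ are damaged. Each of them has two lifts at $v$. By~\eqref{eq:deleted},
\begin{equation}\label{eq:crossing}
  \#\{\text{crossing edges at }v\}\;\le\;12\eps\,d_G(g)\;\le\;6\delta\,d(v).
\end{equation}

It remains to show that $W=X$. If $u\in X$ and $v\notin X$, then each of their
common neighbors is joined to one of them by a crossing edge.
By~\eqref{eq:crossing} they have at most $6\delta(d(u)+d(v))$ common neighbors.
Since $6\delta\le6/39<1/5$, they are not adjacent in $C$. So $X$ is a union of
blocks, which gives $X\subseteq W$. Lemma~\ref{lem:blocks} gives
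$W\subseteq X$.
\end{proof}

\subsection{Factoring when the colors are known}\label{sec:factor}

The procedure $\textsc{Factor}$ takes a graph $F$ and a partition of its
vertices into classes $U_1,U_2,U_3$ of a common size $k$.
\begin{enumerate}
\item Weight each pair of vertices by its number of common neighbors in $F$.
Find maximum-weight perfect matchings between $U_1$ and $U_2$ and between $U_1$
and $U_3$. Together they partition $V(F)$ into triples $(u_1,u_2,u_3)$ with
$u_i\in U_i$.
\item Form a graph $Q$ on the triples, joining distinct triples $(u_1,u_2,u_3)$
and $(v_1,v_2,v_3)$ if all six pairs $u_iv_j$ with $i\ne j$ are edges of $F$.
Return the spanning subgraph $\widetilde F$ of $F$ consisting of these six
edges for each edge of $Q$.
\end{enumerate}
On every input this takes time $O(k^3)$, and $\widetilde F\cong K_3\times Q$ by
construction.

\begin{lemma}\label{lem:factor}
Suppose that $F$ is obtained from a product $K_3\times J$ by deleting any $D$
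edges, and that $U_i=\{i\}\times V(J)$ for each $i$. Then
$|E(F)\setminus E(\widetilde F)|\le24D$.
\end{lemma}

\begin{proof}
Write $\sim$ for adjacency in $J$, and call an ordered pair $(g,h)$ with
$g\sim h$ an \emph{arc}. There are $2m$ arcs, where $m=|E(J)|$. The triples
found in step~1 have the form
\[
  T_g=\bigl((1,g),\,(2,\sigma g),\,(3,\tau g)\bigr)
\]
for some permutations $\sigma,\tau$ of $V(J)$.

As $(g,h)$ ranges over the arcs, the paths $(1,g),(3,h),(2,g)$ in $K_3\times J$
are edge-disjoint, so at least $2m-D$ of them survive in $F$. Hence the
matching that pairs each $(1,g)$ with $(2,g)$ has weight at least $2m-D$, and
so does the optimal matching $\sigma$. On the other hand, a common neighbor of
$(1,g)$ and $(2,\sigma g)$ must be a vertex $(3,h)$ with $g\sim h$ and
$\sigma g\sim h$. The same reasoning applies to $\tau$. Therefore:
\begin{itemize}
\item[(a)] at most $D$ arcs $(g,h)$ have $\sigma g\not\sim h$;
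\item[(b)] at most $D$ arcs $(g,h)$ have $\tau g\not\sim h$;
\item[(c)] at most $D$ arcs $(g,h)$ have $\sigma g\sim h$ but
  $\sigma g\not\sim\tau h$.
\end{itemize}
Here (c) holds because the injection $(g,h)\mapsto(h,\sigma g)$ sends these
arcs to arcs counted in~(b).

So for at least $m-3D$ edges $gh$ of $J$, neither $(g,h)$ nor $(h,g)$ is
counted in (a)--(c). For such an edge we have $\sigma g\sim h$, $\tau g\sim h$,
and $\sigma g\sim\tau h$, and likewise with $g$ and $h$ exchanged. These
relations say that the six pairs which step~2 tests for $T_g$ and $T_h$ are
edges of $K_3\times J$. Each deleted edge spoils at most one pair of triples,
so $|E(Q)|\ge m-4D$. Thus
$|E(F)|-|E(\widetilde F)|\le6m-6(m-4D)=24D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{algorithm}[ht]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the blocks and set $R\gets V^+$.
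\While{$R\ne\emptyset$}
  \State Fix any $x\in R$.
  \For{each ordered pair of distinct vertices $y,z\in R\setminus\{x\}$}
    \State Run $\textsc{Force}(x,y,z)$ and set $U\gets W\cap R$.
    \If{$U\neq\emptyset$ and its three color classes have equal size}
      \State Run $\textsc{Factor}$ on $H[U]$ with these classes, obtaining
             $\widetilde F$.
      \State Let $\loss$ be the number of edges of $H[R]$ that meet $U$ and
             are not in $\widetilde F$.
      \State Record $(U,\widetilde F)$ as a candidate with score
             $\loss/\vol(U)$.
    \EndIf
  \EndFor
  \State If this round has no candidate, exit the while loop.
  \State Accept a candidate $(U,\widetilde F)$ of least score in this round,
         and set $R\gets R\setminus U$.
\EndWhile
\State \Return the graph $\widetilde H$ on $V(H)$ whose edges are those of the
       accepted graphs $\widetilde F$.
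\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. It has $O(n)$ rounds, each of which tries
$O(n^2)$ pairs at a cost of $O(n^3)$ per pair. The running time is therefore
$O(n^6)$.

The accepted graphs are vertex-disjoint subgraphs of $H$, each factored as
$K_3\times Q$ for some $Q$. The number of vertices they leave uncovered is a
multiple of three, and we group those vertices arbitrarily into edgeless copies
of $K_3\times K_1$. Taking the disjoint union of all the second factors gives
$\widetilde H\cong K_3\times\widetilde G$. Since $\widetilde H$ is a subgraph
of $H$, the error is at most $|E(H)|$. This settles the case $\eps>1/40$.

Now let $\eps\le1/40$. We claim that every round has a candidate of score at
most $18\delta$. Whichever candidates were accepted earlier, $R$ is a union of
blocks, and hence of fibers by Lemma~\ref{lem:blocks}. After renaming the
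hidden colors, we may assume that $x=(1,g)$. Consider the pair $y=(2,g)$,
$z=(3,g)$. By Lemmas~\ref{lem:blocks} and~\ref{lem:force}, the set $U=W\cap R$
is a nonempty, correctly colored union of fibers, say those over
$S\subseteq V(G)$. So it yields a candidate.

By~\eqref{eq:deleted}, the graph $H[U]$ is $K_3\times G[S]$ with at most
$\delta\vol(U)/2$ edges deleted. By Lemma~\ref{lem:factor}, $\widetilde F$
omits at most $12\delta\vol(U)$ edges of $H[U]$. Every edge from $U$ to
$R\setminus U$ leaves $W$, so by Lemma~\ref{lem:force} there are at most
$6\delta\vol(U)$ such edges. This proves the claim.

Consequently the accepted sets partition $V^+$. Each edge of $H$ missing from
$\widetilde H$ is counted in the loss of the first accepted set that it meets.
Summing over the accepted sets gives
\[
  |E(H)\,\Delta\,E(\widetilde H)|
  \le18\delta\sum_U\vol(U)=36\delta\,|E(H)|\le40\eps\,|E(H)|. \qedhere
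\]
\end{proof}

\subsection{Extensions}\label{sec:ext}

\paragraph{A faster algorithm when $\eps$ is known}
Given $\eps\le1/40$, the running time can be lowered to $O(n^5)$. In each
round, first compute all the sets $U$, in time $O(n^4)$. Then try them in order
of increasing size, and accept the first candidate of score at most $18\delta$.
A round that accepts $s$ vertices costs $O(n^4+n^2s^3)$, and the values of $s$
sum to at most $3n$. The error bound is unchanged.

\paragraph{Coloring when $G$ is an expander}
Forcing also gives the other algorithmic theorem of~\cite{BD}. For
$S\subseteq V(G)$, let $\vol_G(S)=\sum_{g\in S}d_G(g)$, and let $e(S,\bar S)$
count the edges of $G$ leaving $S$. The graph $G$ is an
\emph{$\alpha$-edge-expander} if
$e(S,\bar S)\ge\alpha\min(\vol_G(S),\vol_G(\bar S))$ for all $S$.

\begin{theorem}[{\cite[Theorem~1.2]{BD}}]\label{thm:color}
If $\eps<1/40$ and $H$ is $\eps$-near $K_3\times G$ for a
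$3\eps$-edge-expander $G$, then $H$ can be 3-colored in polynomial time.
\end{theorem}

\begin{proof}
Discard isolated vertices. We may assume that $G$ is connected: expansion
implies this when $\eps>0$, and when $\eps=0$ we treat the components
separately.

Add a second forcing rule. If $x$ and $y$ have different colors and $z$ is
uncolored, give $z$ the third color provided that
\[
  |\Gamma(x)\setminus(\Gamma(y)\cup\Gamma(z))|<d(x)/3
  \quad\text{and}\quad
  |\Gamma(y)\setminus(\Gamma(x)\cup\Gamma(z))|<d(y)/3 .
\]
This rule preserves agreement with the hidden coloring. Indeed, let $x$ lie
over $g$. If $z$ had the hidden color of $y$, then the neighbors of $x$ with
that hidden color would violate the first inequality, since there are at least
$(1-2\eps)d_G(g)>d(x)/3$ of them. Symmetrically, $z$ cannot have the hidden
color of $x$. Next, if $\{x,y,z\}$ is the fiber over $g$, then both left-hand
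sides are at most $4\eps\,d_G(g)$, so both inequalities hold.

Let $G_1$ be the spanning subgraph of $G$ whose edges have at most one deleted
lift. Complete coloring of fibers spreads along the edges of $G_1$: the first
rule colors two vertices of the next fiber, and the second rule colors the
third. At most $3\eps\,d_G(g)$ edges at any vertex $g$ lie outside $G_1$.

If $G_1$ is connected, then forcing from one fiber colors all of $H$. Otherwise
$\eps>0$. Take an edge $gh$ of $G$ joining two components of $G_1$, and let $Z$
be the union of their vertex sets. As $gh$ lies outside $G_1$ but does not
leave $Z$, we have $e(Z,\bar Z)<3\eps\vol_G(Z)$. Expansion then gives
$\vol_G(\bar Z)<\vol_G(Z)$.

Start forcing from the hidden colors on the fibers over $g$ and $h$, and let
$S\supseteq Z$ index the fibers that become completely colored. For $f\notin S$
some vertex $(i,f)$ is uncolored, so for some $j\ne i$ it has lost all its
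edges to $\{j\}\times S$. By~\eqref{eq:deleted}, $f$ has at most
$2\eps\,d_G(f)$ neighbors in $S$. Thus
$3\eps\vol_G(\bar S)\le e(S,\bar S)\le2\eps\vol_G(\bar S)$, and $\bar S$ is
empty. It therefore suffices to try all initial colorings of at most six
vertices, and to output a run that colors all of $H$ properly.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conclusion}

The proof separates robust factorization into two tasks: finding the colors on
pieces with small boundary, and factoring a piece whose colors are known. The
bound on deletions at each vertex is needed only for the first task, since
Lemma~\ref{lem:factor} allows arbitrary deletions. That lemma may therefore
help with the following problem raised in~\cite{BD}.

\begin{question}
Can error $O(\eps|E(H)|)$ be achieved in polynomial time if only the total
number of deleted edges is bounded, by $\eps|E(K_3\times G)|$?
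\end{question}

\end{document}
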